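\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Frat}{\operatorname{Frat}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[The rank bound for verbal subgroups]{A short proof of the rank bound for verbal subgroups of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $w$ be a multilinear commutator word and $G$ a finite group. Detomi, Morigi
and Shumyatsky bounded the rank of $w(G)$ in terms of $w$ and the largest rank
$r$ of a metanilpotent subgroup generated by $w$-values. We give a short proof
of this theorem, with the bound $30r^4$, which does not depend on $w$. Their
bound $r+1$ for soluble groups, where only nilpotent subgroups have to be
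considered, is recovered by a direct induction on the order.
\end{abstract}

\maketitle

\section{Introduction}

The rank $\rk(G)$ of a finite group $G$ is the least $r$ such that all subgroups
of $G$ are $r$-generated. A theorem of Guralnick \cite{Gur} and Lucchini
\cite{Luc} allows one to estimate it one prime at a time: if $\rk_p(G)$ denotes
the rank of a Sylow $p$-subgroup of $G$, then
\begin{equation}\label{eq:GL}
\rk(G)\le 1+\max_p\rk_p(G).
\end{equation}

Detomi, Morigi and Shumyatsky \cite{DMS} looked for an analogue for the verbal
subgroup $w(G)$, generated by the values in $G$ of a group-word $w$. They asked
whether its rank is controlled by the ranks of the nilpotent subgroups generated
by $w$-values. They showed that this fails for power words, and obtained two
theorems for multilinear commutator words, such as
$[[x_1,x_2],[[x_3,x_4],x_5]]$. Our purpose is to give short proofs of both.
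Throughout, groups are finite and $r$ is a positive integer.

\begin{thm}\label{thm:sol}
Suppose that $G$ is soluble or simple and that $w$ is a multilinear commutator
word. If all nilpotent subgroups of $G$ generated by $w$-values have rank at
most $r$, then $\rk(w(G))\le r+1$.
\end{thm}

The soluble case rests on the following relative of the Focal Subgroup Theorem,
also due to \cite{DMS}.

\begin{prop}\label{prop:focal}
If $G$ is soluble and $w$ is a multilinear commutator word, then each Sylow
subgroup of $w(G)$ is generated by $w$-values.
\end{prop}

Da Silva Alves and Shumyatsky \cite{dSS} had proved this for derived words, and
Acciarri, Fern\'andez-Alcober and Shumyatsky \cite{AFS} had shown that powers of
$w$-values suffice in every finite group. The proof in \cite{DMS} uses
commutator-closed generating sets and a double induction on the trees of words
introduced in \cite{FM}. Here we simply pass to a maximal subgroup that
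supplements a normal subgroup of prime power order.

The main theorem concerns arbitrary finite groups. Its hypothesis involves
metanilpotent subgroups, that is, extensions of one nilpotent group by another.
In \cite{DMS} the bound is an unspecified function of $r$ and $w$.

\begin{thm}\label{thm:main}
Suppose that $w$ is a multilinear commutator word and that all metanilpotent
subgroups of $G$ generated by $w$-values have rank at most $r$. Then
$\rk(w(G))\le 30r^4$.
\end{thm}

The original proof starts from Theorem \ref{thm:sol}, bounds the Fitting heights
of soluble subgroups and then, by \cite{KS}, the nonsoluble length, and runs an
induction on each of these parameters. Our proof needs neither parameter and is
independent of the soluble case. We fix a prime $p$, factor out $O_{p'}(G)$, and
let $w(G)$ act on the generalized Fitting subgroup. The part of this subgroup on
which the action can be nontrivial has a Sylow $p$-subgroup generated by
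$w$-values, and this one layer controls the whole of $w(G)$.

Minimal supplements, the Ore conjecture and Lemma \ref{lem:normal}(a) below are
already used in \cite{DMS}. The generalized Fitting subgroup is a standard tool
in rank problems; see \cite{AGKS} for a related application. Our proofs, like
those in \cite{DMS}, depend on the classification of finite simple groups. It
enters through \eqref{eq:GL}, the Ore conjecture, and the structure of the outer
automorphism groups of simple groups.

\section{Multilinear commutator words}

A \emph{multilinear commutator word} is either a single variable or a word
$[\alpha,\beta]$, where $\alpha$ and $\beta$ are multilinear commutator words
with no variable in common. From now on $w$ denotes such a word.

If $X$ and $Y$ are conjugation-invariant subsets of $G$, then
\begin{equation}\label{eq:gen}
[\langle X\rangle,\langle Y\rangle]=\langle\,[x,y]\mid x\in X,\ y\in Y\,\rangle,
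\end{equation}
because the right-hand side is normal and $X$ commutes with $Y$ modulo it. In
particular $w(G)=[\alpha(G),\beta(G)]$ when $w=[\alpha,\beta]$, and hence
$w(G)=G$ when $G$ is perfect.

The following lemma is a form of the description of marginal subgroups given by
Turner-Smith \cite{TS}. We include its proof.

\begin{lem}\label{lem:normal}
Let $N$ be a normal subgroup of $G$. Then $G$ has a normal subgroup $M\le N$,
generated by $w$-values, such that
\begin{enumerate}
\item[(a)] $[N,w(G)]\le M$;
\item[(b)] $w(G)=w(H)M$ for every subgroup $H$ with $G=HN$.
\end{enumerate}
\end{lem}

\begin{proof}
If $w$ is a variable, take $M=N$. Let $w=[\alpha,\beta]$, and let $M_\alpha$ and
$M_\beta$ be given by induction for $\alpha$ and $\beta$. Put $A=\alpha(G)$,
$B=\beta(G)$ and
\[
M=[M_\alpha,B]\,[A,M_\beta].
\]
This is a normal subgroup of $G$ contained in $N$, and it is generated by
$w$-values by \eqref{eq:gen}. The Three Subgroup Lemma gives
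\[
[N,[A,B]]\le [[N,A],B]\,[A,[N,B]]\le M,
\]
which is (a). If $G=HN$, then $A=\alpha(H)M_\alpha$ and $B=\beta(H)M_\beta$.
Modulo $M$, the subgroup $M_\alpha$ centralizes $B$ and $M_\beta$ centralizes
$A$. Thus $[au,bv]\equiv[a,b]\pmod M$ for $a\in\alpha(H)$, $u\in M_\alpha$,
$b\in\beta(H)$ and $v\in M_\beta$, and (b) follows.
\end{proof}

Liebeck, O'Brien, Shalev and Tiep \cite{LOST} proved the Ore conjecture: a
nonabelian finite simple group consists of commutators. Induction on $w$ gives
the following consequence.

\begin{lem}\label{lem:ore}
In a direct product of nonabelian simple groups, every element is a $w$-value.
\end{lem}

\section{Proof of Proposition \ref{prop:focal}}

Fix a prime $p$. Since the set of $w$-values is invariant under conjugation, it
is enough to find one Sylow $p$-subgroup of $w(G)$ that is generated by
$w$-values. We use induction on $|G|$ and may assume that $G\ne1$.

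As $G$ is soluble, $\Fit(G)/\Frat(G)=\Fit(G/\Frat(G))$ is nontrivial
\cite[5.2.15]{Rob}. So there are a prime $q$ and a maximal subgroup $H$ such
that $G=HO_q(G)$. By Lemma \ref{lem:normal}(b) we have $w(G)=w(H)M$, where $M$
is a normal $q$-subgroup generated by $w$-values. By induction, a Sylow
$p$-subgroup $P$ of $w(H)$ is generated by $w$-values. The required Sylow
$p$-subgroup of $w(G)$ is $PM$ if $q=p$, and $P$ if $q\ne p$. \qed

\section{The proofs of Theorems \ref{thm:sol} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
By Proposition \ref{prop:focal} or Lemma \ref{lem:ore}, every Sylow subgroup of
$w(G)$ is generated by $w$-values, and so has rank at most $r$. Now apply
\eqref{eq:GL}.
\end{proof}

The hypothesis of Theorem \ref{thm:main} will be used only through the next
lemma.

\begin{lem}\label{lem:quot}
Under the hypothesis of Theorem \ref{thm:main}, in every quotient $G/N$ the
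nilpotent subgroups generated by $w$-values have rank at most $r$.
\end{lem}

\begin{proof}
Choose a subgroup $H$ minimal with $G=HN$. A maximal subgroup of $H$ not
containing $H\cap N$ would also supplement $N$. So $H\cap N$ lies in $\Frat(H)$
and is nilpotent. Suppose that some $w$-values of $G/N$ generate a nilpotent
subgroup. Lift them to $w$-values of $H$, and let $L$ be the subgroup generated
by the lifts. Both $L\cap N$ and $LN/N$ are nilpotent. Hence $L$ is
metanilpotent, and $\rk(LN/N)\le\rk(L)\le r$.
\end{proof}

Let $c_p(K)$ be the least number of factors in a subnormal series, with cyclic
factors, of a Sylow $p$-subgroup of $K$. Then $\rk_p(K)\le c_p(K)$. Neither
$\rk_p$ nor $c_p$ increases on passing to subgroups or quotients, and both are
subadditive in extensions. For every nonabelian simple group $S$ we have
\begin{equation}\label{eq:out}
c_p(\Out(S))\le5.
\end{equation}
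Indeed, $|\Out(S)|\le4$ if $S$ is alternating or sporadic. If $S$ is of Lie
type, the diagonal, field and graph automorphisms contribute at most two, one
and two cyclic factors respectively \cite[Theorem 2.5.12 and Chapter 5]{GLS}.

We also recall that if $P$ is a Sylow $p$-subgroup of any group $K$, then
\begin{equation}\label{eq:transfer}
P\cap K'\cap Z(K)\le P',
\end{equation}
since the transfer $K\to P/P'$ is trivial on $K'$ and sends $z\in P\cap Z(K)$ to
$z^{|K:P|}P'$.

The next lemma is the classical estimate of a Schur multiplier by a number of
relators. It takes the place of the theorem of Lubotzky and Mann \cite{LM} used
in \cite{DMS}.

\begin{lem}\label{lem:schur}
If $c_p(K/Z(K))\le n$, then $\rk_p(K')\le n(n+3)/2$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $K$ and $Z=P\cap Z(K)$. The finite group
$P/Z$ has a subnormal series with $n$ cyclic factors. So it has a presentation
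with $n$ generators and $n(n+1)/2$ relators: a power relator for each generator
and a conjugation relator for each pair. Lift the generators to $P$, and let
$P_0$ be the subgroup generated by the lifts. Being central, $P_0\cap Z$ is
generated by the values of the relators, and so has rank at most $n(n+1)/2$.
Since $P=P_0Z$, we have $P'\le P_0$, and \eqref{eq:transfer} gives
$K'\cap Z\le P_0\cap Z$. Finally, $(K'\cap P)/(K'\cap Z)$ embeds in $P/Z$, which
has rank at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a prime $p$ and write $W=w(G)$. By \eqref{eq:GL} it suffices to prove that
$\rk_p(W)\le 27r^4+2r$. Factoring out $O_{p'}(G)$ does not change $\rk_p(W)$. So
we may assume that $O_{p'}(G)=1$, retaining only the conclusion of
Lemma \ref{lem:quot}:
\begin{quote}
$(*)$ in $G$ and in all its quotients, nilpotent subgroups generated by
$w$-values have rank at most $r$.
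\end{quote}

Let $F=\Fit(G)=O_p(G)$, and let $E$ be the product of the subnormal quasisimple
subgroups of $G$. We use the standard properties of the generalized Fitting
subgroup $FE$ \cite[\S31]{Asch}: the group $E$ is perfect,
\[
[F,E]=1,\qquad Z(E)\le F,\qquad C_G(FE)\le F,
\]
and $\bar E=E/Z(E)$ is a direct product of $t\ge0$ nonabelian simple groups
$S_1,\dots,S_t$. Lemma \ref{lem:normal} provides a normal subgroup $M\le F$,
generated by $w$-values, with $[F,W]\le M$. Both $M$ and $E=w(E)$ lie in $W$.

\smallskip
\emph{Step 1: $t\le r$ and $\rk_p(ME)\le r$.}
Each $S_i$ has even order, so $\bar E$ contains an elementary abelian subgroup
of order $2^t$. By Lemma \ref{lem:ore} it consists of $w$-values, and $(*)$
gives $t\le r$.

Let $Q$ be a Sylow $p$-subgroup of $E$; it contains $Z(E)$. By
Lemma \ref{lem:ore}, every coset of $Z(E)$ in $Q$ contains a $w$-value. Thus
$Q=TZ(E)$ with $T$ generated by $w$-values. By \eqref{eq:transfer} we have
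$Z(E)\le Q'=T'$, so $Q=T$. Therefore the Sylow $p$-subgroup $MQ$ of $ME$ is
generated by $w$-values, and has rank at most $r$ by $(*)$.

\smallskip
\emph{Step 2: the subgroup $C=C_W(M/\Frat(M))\cap C_W(\bar E)$ lies in $F$.}
Let $x\in C$ be a $p'$-element. It acts trivially on $M/\Frat(M)$ and on $F/M$,
so it centralizes $F$ by coprime action. Also $[E,x]\le Z(E)$ and $E$ is
perfect, so $x$ centralizes $E$ by the Three Subgroup Lemma. Hence
$x\in C_G(FE)\le F$, and $x=1$. Thus $C$ is a normal $p$-subgroup of $G$.

\smallskip
\emph{Step 3: $c_p(W/CE)\le 6r^2$.}
The vector space $M/\Frat(M)$ has dimension at most $r$ by Step 1. The group $E$
centralizes it and induces all inner automorphisms of $\bar E$. Hence $W/CE$
embeds in $GL_r(p)\times\Out(\bar E)$. Here $\Out(\bar E)$ has the normal
subgroup $\prod_i\Out(S_i)$, with quotient contained in $\Sym(t)$. The Sylow
$p$-subgroups of $GL_r(p)$ and $\Sym(t)$ have orders at most $p^{r(r-1)/2}$ and
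$p^t$ respectively. Using \eqref{eq:out} and $t\le r$, we obtain
\[
c_p(W/CE)\le \frac{r(r-1)}2+5t+t\le 6r^2.
\]

\smallskip
To finish, put $K=W/ME$. Step 2 gives $[C,W]\le[F,W]\le M$, so $K/Z(K)$ is a
quotient of $W/CE$. By Step 3 and Lemma \ref{lem:schur},
\[
\rk_p(K')\le 3r^2(6r^2+3)\le 27r^4.
\]
The group $K/K'$ is a quotient of $W/W'$, which is an abelian subgroup of $G/W'$
generated by $w$-values. So $\rk(K/K')\le r$ by $(*)$. Together with Step 1 this
yields
\[
\rk_p(W)\le\rk_p(ME)+\rk_p(K')+\rk_p(K/K')\le 27r^4+2r.\qedhere
\]
\end{proof}

\end{document}
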